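\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[The threshold for convexity breaking]{The threshold for convexity breaking in the quasi-static droplet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-static droplet model moves a domain in $\R^n$ with normal velocity $F(|Du|)$, where $u$ is its normalized torsion function. We prove that in every dimension $n\ge 2$ convexity is preserved if and only if $F$ is concave. For concave $F$ with $F(0)$ finite and $F(1)=0$, we also show that every convex drop has a unique viscosity evolution for all time, which stays convex and converges exponentially to a ball.
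\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$. In the quasi-static droplet model, a drop of unit volume and height $u(x,t)$ wets a bounded region $\Omega_t\subset\R^n$, and
\begin{equation}\label{dm}
\begin{split}
-\Delta u = {}& \lambda_t \quad \textrm{on } \Omega_t,\\
u = {}& 0 \quad \textrm{on } \partial\Omega_t,\\
V = {}& F(|Du|) \quad \textrm{on } \partial\Omega_t,\\
\int_{\Omega_t} u\,dx = {}& 1.
\end{split}
\end{equation}
Here $V$ denotes the outward normal velocity of $\partial\Omega_t$, and the last equation fixes the number $\lambda_t>0$. Unless we say otherwise, the velocity law $F:(0,\infty)\to\R$ is analytic with $F'>0$.

The model goes back to Greenspan \cite{Gr}, who took $F$ to be linear. Weak solutions were studied by Glasner-Kim \cite{GlK} and Grunewald-Kim \cite{GK}, and classical solutions were constructed for a short time by Escher-Guidotti \cite{EG}. Feldman-Kim \cite{FK} proved global existence, and convergence to a ball modulo translations, for initial data satisfying an approximate reflection symmetry. Exponential convergence was shown by Guidotti \cite{Gu} near the equilibrium, and by Feldman \cite{F} for solutions which are assumed to stay uniformly regular.

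Feldman-Kim \cite[p.~822]{FK} asked whether convex drops remain convex. Chau-Weinkove \cite{CW} showed that convexity can be lost instantly when $n=2$ and
\begin{equation}\label{cw}
\lim_{r\to0^+}\frac{F''(r)}{F'(r)}\ge\gamma \quad\textrm{for some }\gamma>0.
\end{equation}
Their initial domain is an equilateral triangle with rounded corners. This leaves the following problem.

\begin{question}
For which laws $F$, and in which dimensions, does \eqref{dm} preserve convexity?
\end{question}

We give a complete answer.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $F$ is concave, then a classical solution of \eqref{dm} with $\Omega_0$ convex is convex for as long as it exists.
\item[(ii)] If $F$ is not concave, then there are $\delta>0$ and a smoothly bounded convex domain $\Omega_0\subset\R^n$, with positive principal curvatures at all but one boundary point, such that $\Omega_t$ fails to be convex for every $t\in(0,\delta]$.
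\end{enumerate}
\end{theorem}

For example, $F(r)=r^p-1$ with $p>0$ preserves convexity exactly when $p\le1$, and so Greenspan's linear law preserves it. Condition \eqref{cw} forces $F''>0$ near zero, so (ii) contains the theorem of \cite{CW}. The exceptional point in (ii) cannot be removed, since classical solutions are continuous in $C^2$.

Even for concave $F$, a smooth convex solution can become singular in finite time (Remark \ref{sing}). Our second result shows that convexity survives these singularities, and it describes the whole evolution. It requires no smoothness of $F$ or $\Omega_0$. Viscosity solutions are defined in Section \ref{visc}, and they include the classical ones.

\begin{theorem}\label{global}
Let $F:[0,\infty)\to\R$ be continuous, strictly increasing and concave, with $F(1)=0$. For every bounded convex domain $\Omega_0\subset\R^n$ there is a unique viscosity solution of \eqref{dm} starting from $\Omega_0$, and it exists for all $t\ge0$. Every $\Omega_t$ is convex. Moreover there are $z\in\R^n$ and $C,c>0$ such that the Hausdorff distance satisfies
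$$d_H(\Omega_t,B_{R_*}(z))\le Ce^{-ct},\qquad\textrm{where } R_*^{n+1}=\frac{n+2}{|B_1|}.$$
\end{theorem}

In contrast with \cite{FK,F,Gu}, there is no assumption of approximate symmetry, regularity or closeness to equilibrium. On the other hand, Theorem \ref{global} does not cover the law $F(r)=r^2-1$ emphasized in \cite{FK}.

Section \ref{short} recalls short time existence and some properties of the torsion function. Theorem \ref{main} is proved in Section \ref{pf1}. Part (ii) develops the construction of \cite{CW}, with a cone in place of the triangle. For part (i) we show that the convex hull of a solution is a subsolution, an idea used for other problems by Alvarez-Lasry-Lions \cite{ALL} and Henrot-Shahgholian \cite{HS}. Section \ref{visc} extends this to viscosity solutions, and Section \ref{pf2} completes the proof of Theorem \ref{global}. The convergence argument there adapts the method of Feldman \cite{F} to convex sets which may have corners.

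\section{Short time existence and the torsion function}\label{short}

Fix $\alpha\in(0,1)$. As in \cite{EG}, a \emph{classical solution} is a family of domains satisfying \eqref{dm} pointwise whose boundaries are, locally in time, normal graphs
$$\Gamma_t=\{\xi+\rho(\xi,t)\nu_\Gamma(\xi)\ |\ \xi\in\Gamma\},\qquad \rho\in C(I,C^{2+\alpha}(\Gamma))\cap C^1(I,C^{1+\alpha}(\Gamma)),$$
in a tubular neighborhood of a smooth closed hypersurface $\Gamma$. Here $I$ is a time interval and $\nu_\Gamma$ is the outward unit normal. We use the main result of \cite{EG} in the form recorded in \cite[Theorem 2.1]{CW}.

\begin{theorem}\label{EG}
If $\Omega_0$ is a bounded domain with smooth boundary, then for some $T>0$ there is a unique classical solution on $[0,T]$ starting from $\Omega_0$, with $\Gamma=\partial\Omega_0$.
\end{theorem}

By the Schauder estimates and the Hopf lemma \cite{GT}, on a compact time interval $u(\cdot,t)$ is uniformly bounded in $C^2(\ov{\Omega}_t)$, and $|Du|$ is bounded away from zero on $\Gamma_t$.

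A \emph{convex body} is a compact convex set $K$ with nonempty interior. Its support function is $h_K(\nu)=\max_{x\in K}x\cdot\nu$, for $\nu\in S^{n-1}$. Its torsion function $v_K$ solves $-\Delta v_K=1$ in the interior and vanishes on the boundary and outside. We put
$$\lambda(K)=\Big(\int_K v_K\Big)^{-1},\qquad u_K=\lambda(K)v_K,$$
and use the same notation for convex domains. The function $v_K$ increases with $K$, and $v_{\mu K}(x)=\mu^2v_K(x/\mu)$. Comparison with balls and slabs gives
\begin{equation}\label{basic}
v_K\ge\frac{1}{2n}\,\mathrm{dist}(\cdot,\partial K)^2 \ \textrm{ on } K,\qquad |Dv_K|\le\frac12\diam K.
\end{equation}
Let $\K_R$ be the compact class of convex bodies with $B_{1/R}\subset K\subset\ov{B}_R$. For $K,L\in\K_R$ we have $K\subset(1+R\,d_H(K,L))L$, and therefore
\begin{equation}\label{lip}
\sup|v_K-v_L|+|\lambda(K)-\lambda(L)|\le C(n,R)\,d_H(K,L).
\end{equation}

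The next theorem is due to Borell \cite{B}; see also Colesanti \cite{C}. Its last assertion is the theorem of Makar-Limanov \cite{ML} for $n=2$, and of Kawohl \cite{Ka} and Kennington \cite{Ke} in general.

\begin{theorem}\label{borell}
If $K,L$ are convex bodies, $x\in K$ and $y\in L$, then
$$\sqrt{v_{K+L}(x+y)}\ge\sqrt{v_K(x)}+\sqrt{v_L(y)}.$$
In particular, $\sqrt{v_K}$ is concave on $K$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{pf1}

Both parts depend on the behavior of $|Du|$ along a line segment in the boundary. Our first lemma shows that it is concave there.

\begin{lemma}\label{hull}
Let $\Omega$ be a bounded $C^{2+\alpha}$ domain with $-\Delta u=\lambda>0$ on $\Omega$ and $u=0$ on $\partial\Omega$. Suppose that the closed convex hull $K$ of $\Omega$ lies in $\mu\ov{\Omega}$, where $\mu\ge1$. Let $y,x_1,\dots,x_m\in\partial\Omega$ have the same outward normal $\nu$, and let $\mu y=\sum\theta_ix_i$ with $\theta_i>0$ and $\sum\theta_i=1$. Then
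$$\sum\theta_i|Du(x_i)|\le\mu|Du(y)|.$$
\end{lemma}

\begin{proof}
Write $w_i=|Du(x_i)|>0$ and $\ov w=\sum\theta_iw_i$, and extend $u$ by zero. The maximum principle gives $u\le\lambda v_K\le\mu^2u(\cdot/\mu)$. For small $\sigma>0$ the points $x_i-\sigma w_i\nu$ lie in $\Omega$, and their weighted average is $\mu y-\sigma\ov w\nu$. Since $\sqrt{v_K}$ is concave,
$$\mu\sqrt{u(y-\sigma\ov w\nu/\mu)}\ge\sum\theta_i\sqrt{u(x_i-\sigma w_i\nu)}.$$
Dividing by $\sqrt\sigma$ and letting $\sigma\to0$, we get $\sqrt{\mu\ov w|Du(y)|}\ge\ov w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Convexity passes to limits in time. It is therefore enough to show that a solution which is convex at some time, say $t=0$, stays convex a little longer.

Place the origin in $\Omega_0$. On a short interval $[0,T]$ we have $y\cdot\nu\ge c>0$ on $\Gamma_t$. Hence $\Omega_t=\{N(\cdot,t)<1\}$, where $N$ is positively homogeneous of degree one in $x$ and is $C^1$ in $(x,t)$ for $x\ne0$. At $y\in\Gamma_t$,
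\begin{equation}\label{gauge}
DN=\frac{\nu}{y\cdot\nu},\qquad N_t=-\frac{V(y)}{y\cdot\nu}.
\end{equation}
Let $K_t$ be the convex hull of $\Gamma_t$, and set
$$\mu(t)=\max_{K_t}N(\cdot,t)\ge1.$$
This is a Lipschitz function with $\mu(0)=1$, and $K_t\subset\mu(t)\ov{\Omega}_t$.

Fix $t\in(0,T)$ at which $\mu$ is differentiable, and let the maximum be attained at $x$. Write $x=\sum\theta_ix_i$ as a convex combination of points $x_i\in\Gamma_t$ with $\theta_i>0$. Let $\nu$ be the outward normal to $\Gamma_t$ at $y=x/\mu$. By maximality, $\nu\cdot(x'-x)\le0$ for all $x'\in K_t$. Thus each $x_i$ lies on the supporting hyperplane of $K_t$ with normal $\nu$, and $\nu$ is also the outward normal at $x_i$.

Extend the $x_i$ to $C^1$ paths $x_i(t')\in\Gamma_{t'}$. Then $\mu(t')\ge N(\sum\theta_ix_i(t'),t')$, with equality at $t'=t$. Differentiating, and using \eqref{gauge} and homogeneity, we find
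$$(y\cdot\nu)\,\mu'=\sum\theta_iF(|Du(x_i)|)-\mu F(|Du(y)|).$$
As $F$ is concave and increasing, Lemma \ref{hull} yields
$$(y\cdot\nu)\,\mu'\le F(\mu|Du(y)|)-\mu F(|Du(y)|)\le C(\mu-1).$$
Gronwall's inequality now gives $\mu\equiv1$. So $\ov{\Omega}_t=K_t$ is convex.
\end{proof}

For part (ii) we use the fact that $|Du|$ is almost linear near the vertex of a suitable cone.

\begin{lemma}\label{cone}
Suppose $F$ is not concave. There is a smoothly bounded convex domain $G\subset\{x_n>0\}$ whose boundary contains a segment $\{se_1\ |\ |s|\le s_0\}$, such that $V(s):=F(|Du_G(se_1)|)$ satisfies $V''(0)>0$.
\end{lemma}

\begin{proof}
In this proof we write points as $(x,y)\in\R\times\R^{n-1}$. Let $\beta=\sqrt{(n-1)/3}$ and let $Z=\{|y|\le\beta x,\ x\le1\}$. For $n=2$ this is an equilateral triangle. The polynomial
$$v=(1-x)(\beta^2x^2-|y|^2)$$
vanishes on $\partial Z$ and satisfies $-\Delta v=4(n-1)/3$, so it is a multiple of $u_Z$. On the lateral boundary, $|Dv|=2\beta\sqrt{1+\beta^2}\,x(1-x)$.

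Dilating $Z$ by a factor $\kappa$ multiplies the gradient of $u_Z$ by $\kappa^{-n-1}$. So for each $a>0$ there is a dilate $Z'$ such that $|Du_{Z'}|=ax(1-x)$ along a generator, parametrized affinely by $x\in(0,1)$. Choose $r_0$ with $F''(r_0)>0$. For $x_0\in(0,1)$ take $a=r_0/(x_0(1-x_0))$. Then
$$\frac{d^2}{dx^2}F(ax(1-x))\Big|_{x=x_0}=a^2(1-2x_0)^2F''(r_0)-2aF'(r_0).$$
Since $a\to\infty$ as $x_0\to0$, we can fix $x_0$ so that this is positive. Let $p$ be the corresponding point of the generator.

Round off the vertex of $Z'$ and the rim of its base in smaller and smaller neighborhoods. This gives smoothly bounded convex domains $G_k$ which converge to $Z'$ and agree with it near $p$. By \eqref{lip}, $u_{G_k}\to u_{Z'}$ uniformly. By the boundary Schauder estimates the convergence is smooth near $p$. For large $k$, a rigid motion of $G_k$ taking $p$ to the origin has the required properties.
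\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $G$ from Lemma \ref{cone}. Write $G=\{f<0\}$, where $f$ is smooth and convex and $Df\neq0$ on $\partial G$. For instance, $f$ can be a suitable convex function of the gauge of $G$ about an interior point. For small $\ve>0$ let
$$\Omega_0=\{f(x)+\ve|x|^8<0\}.$$
This is a smoothly bounded convex domain. Its principal curvatures are positive except at the origin, because $|x|^8$ has positive definite Hessian for $x\neq0$.

Write $x=(x',x_n)$. Near the origin $\Omega_0$ lies above a graph $x_n=g_0(x')$. Since $f(se_1)=0$ for small $s$, we have $g_0(se_1)=O(s^8)$. Put
$$b(x')=\sqrt{1+|Dg_0(x')|^2}\;F\big(|Du_{\Omega_0}(x',g_0(x'))|\big).$$
As $\ve\to0$, $b$ converges smoothly near the origin to the corresponding function for $G$. The latter equals $V(s)$ at $se_1$, since the tangent plane of $G$ is horizontal along the segment. We fix $\ve$ so that $b_0:=\partial_1^2b(0)>0$.

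Let $\Omega_t$ be the solution given by Theorem \ref{EG}. Near the origin and for small $t$, it lies above a graph $x_n=g(x',t)$, with
$$g_t=-\sqrt{1+|Dg|^2}\,F(|Du|).$$
We claim that
\begin{equation}\label{taylor}
g(x',t)=g_0(x')-tb(x')+O(t^{3/2}),
\end{equation}
uniformly for $x'$ near the origin. Indeed, $|g-g_0|\le Ct$ and $g$ is bounded in $C^2$, so $|Dg-Dg_0|\le C\sqrt t$ by interpolation. Next, $\Omega_t$ lies between the dilates of $\Omega_0$ by the factors $1\pm Ct$ about an interior point. Hence $|u(x,t)-u(x,0)|\le Ct$ on $\R^n$, where $u$ is extended by zero. With $y_t=(x',g(x',t))$, the $C^2$ bound for $u$ gives
$$u_{x_n}(y_t,t)=\frac{u(y_t+\sqrt t\,e_n,t)}{\sqrt t}+O(\sqrt t)=\frac{u(y_0+\sqrt t\,e_n,0)}{\sqrt t}+O(\sqrt t)=u_{x_n}(y_0,0)+O(\sqrt t).$$
As $|Du|=u_{x_n}\sqrt{1+|Dg|^2}$ on the graph, we get $g_t=-b+O(\sqrt t)$. This proves \eqref{taylor}.

It follows that
$$g(se_1,t)+g(-se_1,t)-2g(0,t)=-b_0ts^2+O(s^8+ts^4+t^{3/2}).$$
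For $s=t^{1/5}$ the right side is $-b_0t^{7/5}+O(t^{3/2})$, which is negative for all small $t>0$. At those times $g(\cdot,t)$ is not convex, and so neither is $\Omega_t$.
\end{proof}

\section{Viscosity solutions}\label{visc}

From now on $F$ is as in Theorem \ref{global}. We use the test function definition of viscosity solutions, in the spirit of \cite{GlK,FK,Ki}, for continuously varying drops.

A \emph{viscosity solution} on $[0,T)$ is a continuous function $u\ge0$ on $\R^n\times[0,T)$ with the following properties. The sets $\Omega_t=\{u(\cdot,t)>0\}$ are bounded, and their closures vary continuously in $d_H$. We have $\int u\,dx=1$ and $-\Delta u=\lambda_t$ on $\Omega_t$, with $\lambda_t$ positive and continuous. Finally, let $t_0>0$ and $x_0\in\partial\Omega_{t_0}$, and let $\phi$ be smooth with $\phi=0$ and $D\phi\neq0$ at $(x_0,t_0)$. Then we require:
\begin{enumerate}
\item[(a)] If $u\le\phi$ at all nearby $(x,t)$ with $t\le t_0$ and $x\in\ov{\Omega}_t$, and $-\Delta\phi(x_0,t_0)>\lambda_{t_0}$, then $\phi_t\le|D\phi|F(|D\phi|)$ at $(x_0,t_0)$.
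\item[(b)] If $u\ge\phi$ at all nearby $(x,t)$ with $t\le t_0$, and $-\Delta\phi(x_0,t_0)<\lambda_{t_0}$, then $\phi_t\ge|D\phi|F(|D\phi|)$ at $(x_0,t_0)$.
\end{enumerate}
Classical solutions have these properties, because $F$ is increasing. Note that $\Omega_t$ is not assumed to be convex, or even connected.

We need a substitute for $|Dv_K|$ which makes sense for every convex body $K$. For $s>0$ and $\nu\in S^{n-1}$ let
$$m_K(\nu,s)=\max\{v_K(x)\ |\ x\cdot\nu=h_K(\nu)-s\},\qquad W^s_K(\nu)=\frac{m_K(\nu,s)}{s}+\frac s2.$$
Write $d=h_K(\nu)-x\cdot\nu$. The maximum principle in $K\cap\{0\le d\le s\}$ gives
\begin{equation}\label{slab}
v_K\le W^s_K(\nu)\,d-\frac{d^2}{2}\qquad\textrm{for }0\le d\le s.
\end{equation}
Hence, as $s\downarrow0$, $W^s_K(\nu)$ decreases to a limit $W_K(\nu)\in[0,\frac12\diam K]$. The function $W^s_K(\nu)$ is continuous in $\nu$, and by \eqref{basic} and \eqref{lip},
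\begin{equation}\label{Wlip}
|W^s_K-W^s_L|\le\frac{C(n,R)}{s}\,d_H(K,L)\qquad\textrm{for }K,L\in\K_R.
\end{equation}
So $W_K(\nu)$ is upper semicontinuous in $(K,\nu)$. If $K$ is smooth and strictly convex, then $W_K(\nu)$ is the value of $|Dv_K|$ at the boundary point with normal $\nu$.

\begin{lemma}\label{concave}
For fixed $\nu$, $W_K(\nu)$ is a concave function of $h_K$. More precisely, $W_{\mu K}=\mu W_K$ for $\mu>0$, and $W_{K+L}\ge W_K+W_L$.
\end{lemma}

\begin{proof}
Homogeneity follows by scaling. For $a,b>0$ and small $\sigma>0$, Theorem \ref{borell} gives
$$\sqrt{m_{K+L}(\nu,\sigma a+\sigma b)}\ge\sqrt{m_K(\nu,\sigma a)}+\sqrt{m_L(\nu,\sigma b)}.$$
Thus $\sqrt{(a+b)W_{K+L}}\ge\sqrt{aW_K}+\sqrt{bW_L}$ at $\nu$. Now let $a\to W_K(\nu)$ and $b\to W_L(\nu)$.
\end{proof}

\begin{lemma}\label{support}
Let $K_t$ be the closed convex hull of $\Omega_t$, for a viscosity solution $u$. Then for all $\nu$ and all $t_1<t_2$,
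\begin{equation}\label{star}
h_{K_{t_2}}(\nu)-h_{K_{t_1}}(\nu)\le\int_{t_1}^{t_2}F(\lambda_tW_{K_t}(\nu))\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\nu$ and $s$, and consider the continuous functions $h(t)=h_{K_t}(\nu)$ and $a(t)=\lambda_tW^s_{K_t}(\nu)$. By monotone convergence, it suffices to show that $h(t_2)-h(t_1)\le\int_{t_1}^{t_2}F(a)\,dt$.

If this fails, there is a smooth $\psi(t)$ with $\psi'>F(a)$, $\psi(t_1)>h(t_1)$ and $\psi(t_2)<h(t_2)$. Let $t_0>t_1$ be the first time at which $\psi=h$. Choose $x_0\in\partial\Omega_{t_0}$ with $x_0\cdot\nu=h(t_0)$. For $A>a(t_0)$ and $\Lambda>\lambda_{t_0}$, let
$$\phi=A(\psi(t)-x\cdot\nu)-\frac\Lambda2(\psi(t)-x\cdot\nu)^2.$$
At points near $(x_0,t_0)$ with $t\le t_0$ and $x\in\ov{\Omega}_t$, the maximum principle and \eqref{slab} give
$$u\le\lambda_tv_{K_t}\le a(t)(\psi(t)-x\cdot\nu)\le\phi.$$
By (a), $\psi'(t_0)\le F(A)$. Letting $A\downarrow a(t_0)$ gives a contradiction.
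\end{proof}

The concavity of $F$ allows us to average \eqref{star} and obtain smooth barriers.

\begin{lemma}\label{smooth}
Let $K_t\in\K_R$ and $\lambda_t>0$ be continuous on $[0,T]$ and satisfy \eqref{star}. For small $\ve>0$ there are smooth families $L_t=L^\ve_t$, $t\in[0,T-\ve]$, of smooth strictly convex bodies in $\K_{R+1}$, and numbers $\eta_\ve\ge0$, such that the normal velocity of $\partial L_t$ satisfies
\begin{equation}\label{subsol}
V\le F\big((\lambda_t+\eta_\ve)|Dv_{L_t}|\big).
\end{equation}
As $\ve\to0$, we have $\eta_\ve\to0$ and $L_t\to K_t$ uniformly in $t$.
\end{lemma}

\begin{proof}
Let $\pi$ be a smooth probability measure on $SO(n)\times(0,\ve)$, with compact support on which the rotations are $\ve$-close to the identity. Define $L_t$ by
$$h_{L_t}(\nu)=\ve+\int h_{K_{t+\sigma}}(Q\nu)\,d\pi(Q,\sigma).$$
The integral is a support function, and it is smooth in $(\nu,t)$. After adding $\ve$, all radii of curvature are at least $\ve$. So $L_t$ is a smooth family of smooth strictly convex bodies, with $V=\partial_th_{L_t}(\nu)$ at the point with normal $\nu$. It converges uniformly to $K_t$.

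We have $h_K(Q\nu)=h_{Q^{-1}K}(\nu)$, and the same holds for $W$. Jensen's inequality for the upper semicontinuous concave function in Lemma \ref{concave} therefore gives
$$\int W_{K_{t+\sigma}}(Q\nu)\,d\pi\le W_{L_t}(\nu).$$
Let $\eta_\ve=\max_{|t-t'|\le\ve}|\lambda_t-\lambda_{t'}|$. Average \eqref{star} against $\pi$ and apply Jensen's inequality to $F$. This yields
$$h_{L_{t_2}}(\nu)-h_{L_{t_1}}(\nu)\le\int_{t_1}^{t_2}F\big((\lambda_t+\eta_\ve)W_{L_t}(\nu)\big)\,dt,$$
and \eqref{subsol} follows by differentiation.
\end{proof}

\begin{lemma}\label{compare}
Let $u$ and $\tilde u$ be viscosity solutions on an interval containing $[0,T]$, and let $K_t$ be the closed convex hull of $\Omega_t$. Suppose that $K_t\in\K_R$ and $\lambda_t,\tilde\lambda_t\in[1/R,R]$ on $[0,T]$, and that $\inter K_0\subset\tilde\Omega_0$. Put $\ell=\max_{[0,T]}|\lambda_t-\tilde\lambda_t|$. Then there is $A=A(n,R,F)$ such that
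$$\inter K_t\subset(1+A\ell t)\,\tilde\Omega_t\qquad\textrm{for }0\le t<\min(T,1/A).$$
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and let $b(t)=\delta+A(\ell+\delta)t$. For $t\le1/A$ we have $b\le\ell+2\delta\le R+2$. Take $L_t$ from Lemmas \ref{support} and \ref{smooth}, and set $L'_t=L_t/(1+b(t))$. For small $\ve$ we have $\eta_\ve\le\delta$ and $L'_0\subset\tilde\Omega_0$. We claim that $L'_t\subset\tilde\Omega_t$ for $t\le\min(T-\ve,1/A)$. The lemma then follows by letting $\ve\to0$ and $\delta\to0$.

Suppose the inclusion first fails at $t_0>0$. By the maximum principle and continuity, $\tilde u\ge\tilde\lambda_tv_{L'_t}$ for $t\le t_0$. So there is a point $x_0\in\partial L'_{t_0}\cap\partial\tilde\Omega_{t_0}$. Let $\nu$ be the normal of $L'_{t_0}$ there, and write $h=h_{L_t}(\nu)$ and $W=W_{L_{t_0}}(\nu)$.

For $0<\Lambda<\tilde\lambda_{t_0}$, extend $\Lambda v_{L'_t}$ smoothly across $\partial L'_t$ near $(x_0,t_0)$. The extension is negative just outside $L'_t$, so it is a test function for (b). Letting $\Lambda\uparrow\tilde\lambda_{t_0}$, we find that at time $t_0$
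$$\frac{\partial_th}{1+b}-\frac{b'h}{(1+b)^2}\ge F\Big(\frac{\tilde\lambda_{t_0}W}{1+b}\Big)\ge\frac{F(\tilde\lambda_{t_0}W)+bF(0)}{1+b}.$$
The last step uses the concavity of $F$. Concavity also gives $F(r)-F(\theta r)\le(1-\theta)(F(r)-F(0))$ for $\theta\in[0,1]$. Together with \eqref{subsol}, we obtain
$$\frac{b'h}{1+b}\le F\big((\lambda_{t_0}+\eta_\ve)W\big)-F(\tilde\lambda_{t_0}W)-bF(0)\le C(\ell+\delta),$$
where $C=C(n,R,F)$. But the left side is at least $A(\ell+\delta)/((R+1)(R+3))$. This is a contradiction if $A$ is large.
\end{proof}

\section{Proof of Theorem \ref{global}}\label{pf2}

Convexity and uniqueness will follow from Lemma \ref{compare}. We first prove three lemmas needed for existence and convergence.

For any convex body $K$, the gradient $Dv_K$ has a nontangential limit $-|Dv_K|\nu$ at almost every boundary point; see Colesanti-Fimiani \cite{CF}. The Green and Pohozaev identities
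\begin{equation}\label{poh}
\int_{\partial K}\psi|Dv_K|=\int_K(\psi+v_K\Delta\psi),\qquad\int_{\partial K}|Dv_K|^2\,x\cdot\nu=(n+2)\int_Kv_K
\end{equation}
hold, where $\psi$ is any smooth function. To see this, apply the divergence theorem on slightly smaller homothetic copies of $K$ and pass to the limit.

\begin{lemma}\label{cont}
If $\Phi:[0,\infty)\to\R$ is continuous, then $K\mapsto\int_{\partial K}\Phi(|Du_K|)$ is continuous on $\K_R$.
\end{lemma}

\begin{proof}
Let $K_j\to K$. Parametrize $\partial K_j$ radially by $\rho_j(\theta)\theta$, for $\theta\in S^{n-1}$. Let $J_j\,d\theta$ be the area element and let $p_j(\theta)$ be the boundary value of $|Dv_{K_j}|$. Define $\rho,J,p$ similarly for $K$. Then $\rho_j\to\rho$ uniformly, $J_j\to J$ almost everywhere, $1/C\le J_j\le C$ and $0\le p_j\le C$.

Use the first identity in \eqref{poh}, with $\psi$ homogeneous of degree zero outside a small ball. It shows that $p_jJ_j\to pJ$, and hence $p_j\to p$, weakly in $L^2$. The second identity gives $\int p_j^2\rho_j^n\,d\theta\to\int p^2\rho^n\,d\theta$. So $p_j\to p$ strongly in $L^2$, and the lemma follows.
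\end{proof}

Define the energy and the dissipation of a convex body by
$$E(K)=\lambda(K)+|K|,\qquad\D(K)=\int_{\partial K}(|Du_K|^2-1)F(|Du_K|)\ge0.$$

\begin{lemma}\label{exist}
Let $K_0\in\K_R$. For some $T=T(n,R,F)>0$ there is a continuous family of convex bodies $K_t$, $t\in[0,T)$, such that $u=u_{K_t}$ is a viscosity solution. For $t_1<t_2$ it satisfies
\begin{equation}\label{energy}
E(K_{t_1})-E(K_{t_2})=\int_{t_1}^{t_2}\D(K_t)\,dt,\qquad|K_{t_1}\triangle K_{t_2}|\le\int_{t_1}^{t_2}\!\!\int_{\partial K_t}|F(|Du|)|\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Take a small time step $\tau$, and put $s=\sqrt\tau$ and $M_0=K_0$. Define inductively
$$f_k(\nu)=F\big(\lambda(M_k)W^s_{M_k}(\nu)\big),\qquad M_{k+1}=\{x\ |\ x\cdot\nu\le h_{M_k}(\nu)+\tau f_k(\nu)\textrm{ for all }\nu\}.$$
As long as $M_k\in\K_{2R}$, we have $|f_k|\le C$, and so $(1-C\tau)M_k\subset M_{k+1}\subset(1+C\tau)M_k$. Hence $M_k\in\K_{2R}$ for $k\tau\le T=T(n,R,F)$. Along a sequence $\tau\to0$, the bodies $M_{\lfloor t/\tau\rfloor}$ converge uniformly to a Lipschitz family $K_t$. Set $u=u_{K_t}$ and $\lambda_t=\lambda(K_t)$.

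Since $f_k$ is continuous, one of the constraints defining $M_{k+1}$ is active at each $x\in\partial M_{k+1}$. If the outward normal $\nu$ at $x$ is unique, this means that
\begin{equation}\label{active}
x\cdot\nu=h_{M_{k+1}}(\nu)=h_{M_k}(\nu)+\tau f_k(\nu).
\end{equation}

We first verify (a). For any $s_0\ge s$ we have $h_{M_{k+1}}-h_{M_k}\le\tau F(\lambda(M_k)W^{s_0}_{M_k})$. Summing, and letting $\tau\to0$ and then $s_0\to0$, we obtain \eqref{star}. So Lemma \ref{smooth} provides bodies $L_t$. Put $u^\ve=(\lambda_t+\eta_\ve)v_{L_t}$.

Let $\phi$ be as in (a). After adding a small multiple of $|x-x_0|^2+t_0-t$, we may assume that the touching is strict. Then $u^\ve-\phi$ has a local maximum over $\{x\in L_t,\ t\le t_0\}$ at a point which tends to $(x_0,t_0)$ as $\ve\to0$. This point lies on $\partial L_t$, since $\Delta(u^\ve-\phi)>0$ in the interior. At this point $D\phi=-|D\phi|\nu$, $|D\phi|\ge|Du^\ve|$ and $\phi_t\le|D\phi|V$. Now \eqref{subsol} gives $\phi_t\le|D\phi|F(|D\phi|)$, and (a) follows in the limit.

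Next let $\phi$ be as in (b), again with strict touching. Maximize $\phi(x,k\tau)-u_{M_k}(x)$ over $(x,k\tau)$ near $(x_0,t_0)$ with $k\tau\le t_0$. The maximum is attained at some $(x_*,(k+1)\tau)$ which tends to $(x_0,t_0)$ as $\tau\to0$. Subtracting a constant from $\phi$, we assume that the maximum is zero. The point $x_*$ is not in the interior of $M_{k+1}$, since $-\Delta\phi<\lambda(M_{k+1})$. It is not in the exterior, since $D\phi\ne0$. So $x_*\in\partial M_{k+1}$, and the normal there is unique and equals $\nu=-D\phi/|D\phi|$.

By \eqref{active}, the point $y=x_*-\tau f_k(\nu)\nu$ lies on the supporting hyperplane of $M_k$ with normal $\nu$. Evaluating derivatives of $\phi$ at $(x_*,(k+1)\tau)$, we get
$$0=u_{M_k}(y)\ge\phi(y,k\tau)=\tau\big(|D\phi|f_k(\nu)-\phi_t\big)+O(\tau^2)$$
and
$$\lambda(M_k)W^s_{M_k}(\nu)\ge\frac{u_{M_k}(y-s\nu)}{s}\ge\frac{\phi(y-s\nu,k\tau)}{s}=|D\phi|+O(\sqrt\tau).$$
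Together these give (b) as $\tau\to0$. Thus $u$ is a viscosity solution.

It remains to prove \eqref{energy}. Minkowski's first inequality \cite{S} states that $\int_{\partial K}h_M(\nu)\ge n|K|^{1-1/n}|M|^{1/n}$ for convex bodies $K,M$, with equality when $M=K$. Since \eqref{active} holds almost everywhere on $\partial M_{k+1}$, it follows that
$$\tau\int_{\partial M_{k+1}}f_k(\nu)\le n|M_{k+1}|\Big(1-\frac{|M_k|^{1/n}}{|M_{k+1}|^{1/n}}\Big)=|M_{k+1}|-|M_k|+O(\tau^2).$$
At almost every $x\in\partial M_{k+1}$ we have $W^s_{M_{k+1}}(\nu)\ge W_{M_{k+1}}(\nu)\ge|Dv_{M_{k+1}}(x)|$. So by \eqref{lip} and \eqref{Wlip},
$$\lambda(M_k)W^s_{M_k}(\nu)\ge|Du_{M_{k+1}}(x)|-C\sqrt\tau.$$
Summing over $k$ and using Lemma \ref{cont}, we obtain
\begin{equation}\label{vol}
|K_{t_2}|-|K_{t_1}|\ge\int_{t_1}^{t_2}\!\!\int_{\partial K_t}F(|Du|)\,dt.
\end{equation}

Now return to the smooth family $L_t$. On $\partial L_t$ write $w=|Du_{L_t}|$ and $V=F(w)-e$. By \eqref{subsol}, $e\ge-o(1)$ uniformly as $\ve\to0$. On the other hand, $\frac{d}{dt}|L_t|=\int_{\partial L_t}V$. So \eqref{vol} and Lemma \ref{cont} give $\int_{t_1}^{t_2}\int_{\partial L_t}e\le o(1)$. Therefore $\int_{t_1}^{t_2}\int_{\partial L_t}|e|\to0$. For the smooth family, Hadamard's formula $\frac{d}{dt}\lambda(L_t)=-\int_{\partial L_t}w^2V$ gives
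$$\frac{d}{dt}E(L_t)=-\int_{\partial L_t}(w^2-1)V,$$
and we also have $|L_{t_1}\triangle L_{t_2}|\le\int_{t_1}^{t_2}\int_{\partial L_t}|V|\,dt$. Letting $\ve\to0$ and using Lemma \ref{cont} again proves \eqref{energy}.
\end{proof}

The last lemma is a version of Feldman's stability estimate \cite{F} for Serrin's problem. Its proof uses his identities \eqref{id1} and \eqref{id2}, which are related to those of Weinberger \cite{W} and Magnanini-Poggesi \cite{MP}. For convex bodies we can dispense with his interior ball condition. By concavity, $F(w)/(w-1)$ lies between positive constants for $w\neq1$ in a bounded subset of $[0,\infty)$. So for $K\in\K_R$,
\begin{equation}\label{quad}
\int_{\partial K}(|Du_K|-1)^2+\int_{\partial K}F(|Du_K|)^2\le C\D(K).
\end{equation}

\begin{lemma}\label{stab}
Let $K\in\K_R$ have barycenter $z$, and let $E_*=E(\ov{B}_{R_*})$. Then, with $C=C(n,R,F)$,
$$|K\triangle B_{R_*}(z)|^2\le C\D(K),\qquad E(K)-E_*\le C\D(K).$$
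\end{lemma}

\begin{proof}
By Lemma \ref{cont} and approximation, we may take $K$ to be smooth. Write $u=u_K$, $\lambda=\lambda(K)$, $w=|Du|$ and $r=n/\lambda$, and let
$$X=Du+\frac{x-z}{r},\qquad\delta=\|w-1\|_{L^2(\partial K)},\qquad\xi=\|X\|_{L^2(\partial K)}.$$
The vector field $X$ is bounded by $C$. It is harmonic and divergence free, and $\int_KX=0$.

We use Green's formula $\int_Ku\Delta P=\int_{\partial K}wP-\lambda\int_KP$ twice. The function $P=|Du|^2+2u/r$ has $\Delta P=2|DX|^2$ and $\int_KP=(n+2)\lambda/n$. By \eqref{poh}, $\int_{\partial K}w^2(x-z)\cdot\nu=(n+2)\lambda$. Since $\int_{\partial K}X\cdot\nu=0$, we get
\begin{equation}\label{id1}
2\int_Ku|DX|^2=\int_{\partial K}(1-w^2)\,X\cdot\nu\le C\delta\xi.
\end{equation}
Taking $P=|X|^2$ instead gives
\begin{equation}\label{id2}
\int_{\partial K}w|X|^2=\lambda\int_K|X|^2+2\int_Ku|DX|^2.
\end{equation}
The weighted Poincar\'e inequality of Boas-Straube \cite{BS} states that, for $X$ of mean zero on a bounded Lipschitz domain $K$,
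$$\int_K|X|^2\le C\int_K\mathrm{dist}(x,\partial K)^2|DX|^2.$$
The constant is uniform on $\K_R$, since these bodies are uniformly bi-Lipschitz images of a ball. By \eqref{basic} and \eqref{id1}, $\int_K|X|^2\le C\delta\xi$. Then \eqref{id2} and the boundedness of $X$ give
$$\xi^2\le\int_{\partial K}w|X|^2+\int_{\partial K}|1-w||X|^2\le C\delta\xi.$$
Thus $\xi\le C\delta$ and $\int_K|X|^2\le C\delta^2$.

On $\partial K$ we have $(x-z)/r=X+w\nu$, so $\big||x-z|/r-1\big|\le|X|+|w-1|$. Integrating in polar coordinates about $z$ gives $|K\triangle B_r(z)|\le C\delta$. Expanding $|X|^2$ and using $\int_K|Du|^2=\lambda$, we also find
\begin{equation}\label{id3}
\frac nr=\lambda=\int_K\frac{|x-z|^2}{r^2}-\int_K|X|^2.
\end{equation}
The right side equals $\frac{n}{n+2}|B_1|r^n+O(\delta)$. Hence $|r-R_*|\le C\delta$, and $|K\triangle B_{R_*}(z)|\le C\delta$.

Finally, \eqref{id3} gives
$$E(K)=2\lambda+\int_K\Big(1-\frac{|x-z|^2}{r^2}\Big)+\int_K|X|^2\le\frac{2n}{r}+\frac{2|B_1|r^n}{n+2}+C\delta^2,$$
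because the first integral only increases when $K$ is replaced by $B_r(z)$. The function $2n/r+2|B_1|r^n/(n+2)$ has a critical point at $r=R_*$, with value $E_*$. So $E(K)\le E_*+C\delta^2$, and \eqref{quad} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $u$ be any viscosity solution with $\Omega_0$ convex, and place the origin in $\Omega_0$. Lemma \ref{compare} with $\tilde u=u$ has $\ell=0$. It shows that $\Omega_t=\inter K_t$ for a short time. The equivalent identity $u(\cdot,t)=u_{K_t}$ passes to limits in $t$. So we may restart the argument, and $\Omega_t$ is convex throughout the interval of existence.

If $\tilde u$ is a second solution with the same initial data, then it is also convex. Applying Lemma \ref{compare} in both directions on a short interval $[0,T]$ gives $d_H(K_t,\tilde K_t)\le C\ell t$. By \eqref{lip}, $\ell\le C\ell T$. So $\ell=0$ and $K_t=\tilde K_t$ on $[0,T]$ when $T$ is small. Uniqueness follows by continuation.

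We turn to global existence. By \eqref{energy}, the solution from Lemma \ref{exist} satisfies $|K_t|+\lambda(K_t)\le E(K_0)$. If $K_t$ lies in a slab of width $d$, then $v_{K_t}\le d^2/8$, so that $1/\lambda(K_t)\le d^2|K_t|/8$. Thus the minimal width of $K_t$ is bounded below, and hence so is its inradius. The volume bound then controls the diameter. Therefore every $K_t$ is a translate of a body in $\K_R$, with $R$ depending only on $n$ and $E(K_0)$. Applying Lemma \ref{exist} repeatedly, we obtain a solution on $[0,\infty)$ which satisfies \eqref{energy}.

For translates $K,L$ of bodies in $\K_R$ we have
\begin{equation}\label{haus}
\min(d_H(K,L),1)^n\le C|K\triangle L|,
\end{equation}
since $|K\cap B_d(x)|\ge c\min(d,1)^n$ for all $x\in K$. By \eqref{energy}, $\D(K_{t_j})\to0$ along some sequence $t_j\to\infty$. Lemma \ref{stab} and \eqref{haus} show that $K_{t_j}-z_j\to\ov{B}_{R_*}$, where $z_j$ is the barycenter of $K_{t_j}$. Hence $y(t)=E(K_t)-E_*$ decreases to zero. By Lemma \ref{stab},
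$$y'=-\D(K_t)\le-cy,$$
so $y(t)\le Ce^{-ct}$. For $t\le t'\le t+1$, \eqref{energy} and \eqref{quad} give
$$|K_t\triangle K_{t'}|\le C\Big(\int_t^{t+1}\D(K_\sigma)\,d\sigma\Big)^{1/2}\le Ce^{-ct/2}.$$
Summing over unit intervals, the same bound holds for all $t'\ge t$, with a larger $C$. So the points $z_j$ converge to some $z$, and $|K_t\triangle B_{R_*}(z)|\le Ce^{-ct/2}$. The theorem now follows from \eqref{haus}.
\end{proof}

\begin{remark}\label{sing}
The solution in Theorem \ref{global} need not be classical for all time, even when $\Omega_0$ is an ellipsoid. Let $G$ be a centered ellipsoid with largest semi-axis $a$ and smallest semi-axis $b<a$, and choose $r\in(b^2/a,b)$. Suppose that, for arbitrarily large $\kappa$, the solution starting from $\kappa G$ is classical up to time $t_\kappa=\kappa r/|F(0)|$.

For almost every $t$, the derivative $\partial_th_{K_t}(\nu)$ is then a value of $F(|Du|)$, so it is at least $F(0)$. Hence $K_t\supset B_{\kappa(b-r)}$ for $t\le t_\kappa$, while $|K_t|\le E(\kappa G)\le C\kappa^n$. It follows that $\diam K_t\le C\kappa$ and $|Du|\le C\kappa^{-n-1}$. Consequently $\kappa^{-1}h_{K_{t_\kappa}}\to h_G-r$ as $\kappa\to\infty$, and $h_G-r$ must be a support function. This is impossible, because $G$ has a radius of curvature equal to $b^2/a<r$.
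\end{remark}

\begin{thebibliography}{99}
\bibitem{ALL} Alvarez, O., Lasry, J.-M., Lions, P.-L. {\em Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288
\bibitem{BS} Boas, H.P., Straube, E.J. {\em Integral inequalities of Hardy and Poincar\'e type}, Proc. Amer. Math. Soc. 103 (1988), 172--176
\bibitem{B} Borell, C. {\em Greenian potentials and concavity}, Math. Ann. 272 (1985), 155--160
\bibitem{CW} Chau, A., Weinkove, B. {\em Instantaneous convexity breaking for the quasi-static droplet model}, Interfaces Free Bound. 25 (2023), 517--523
\bibitem{C} Colesanti, A. {\em Brunn-Minkowski inequalities for variational functionals and related problems}, Adv. Math. 194 (2005), 105--140
\bibitem{CF} Colesanti, A., Fimiani, M. {\em The Minkowski problem for torsional rigidity}, Indiana Univ. Math. J. 59 (2010), 1013--1039
\bibitem{EG} Escher, J., Guidotti, P. {\em Local well-posedness for a quasi-stationary droplet model}, Calc. Var. Partial Differential Equations 54 (2015), 1147--1160
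\bibitem{F} Feldman, W.M. {\em Stability of Serrin's problem and dynamic stability of a model for contact angle motion}, SIAM J. Math. Anal. 50 (2018), 3303--3326
\bibitem{FK} Feldman, W.M., Kim, I.C. {\em Dynamic stability of equilibrium capillary drops}, Arch. Ration. Mech. Anal. 211 (2014), 819--878
\bibitem{GT} Gilbarg, D., Trudinger, N.S. {\em Elliptic partial differential equations of second order}, Springer-Verlag, Berlin, 2001
\bibitem{GlK} Glasner, K.B., Kim, I.C. {\em Viscosity solutions for a model of contact line motion}, Interfaces Free Bound. 11 (2009), 37--60
\bibitem{Gr} Greenspan, H.P. {\em On the motion of a small viscous droplet that wets a surface}, J. Fluid Mech. 84 (1978), 125--143
\bibitem{GK} Grunewald, N., Kim, I.C. {\em A variational approach to a quasi-static droplet model}, Calc. Var. Partial Differential Equations 41 (2011), 1--19
\bibitem{Gu} Guidotti, P. {\em Equilibria and their stability for a viscous droplet model}, Nonlinearity 28 (2015), 3175--3191
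\bibitem{HS} Henrot, A., Shahgholian, H. {\em Existence of classical solutions to a free boundary problem for the $p$-Laplace operator. I. The exterior convex case}, J. Reine Angew. Math. 521 (2000), 85--97
\bibitem{Ka} Kawohl, B. {\em Rearrangements and convexity of level sets in PDE}, Lecture Notes in Math. 1150, Springer-Verlag, Berlin, 1985
\bibitem{Ke} Kennington, A.U. {\em Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985), 687--704
\bibitem{Ki} Kim, I.C. {\em Uniqueness and existence results on the Hele-Shaw and the Stefan problems}, Arch. Ration. Mech. Anal. 168 (2003), 299--328
\bibitem{MP} Magnanini, R., Poggesi, G. {\em Serrin's problem and Alexandrov's soap bubble theorem: enhanced stability via integral identities}, Indiana Univ. Math. J. 69 (2020), 1181--1205
\bibitem{ML} Makar-Limanov, L.G. {\em Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes 9 (1971), 52--53
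\bibitem{S} Schneider, R. {\em Convex bodies: the Brunn-Minkowski theory}, second edition, Cambridge University Press, Cambridge, 2014
\bibitem{W} Weinberger, H.F. {\em Remark on the preceding paper of Serrin}, Arch. Ration. Mech. Anal. 43 (1971), 319--320
\end{thebibliography}

\end{document}
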